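\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\bs}{\backslash}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
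\numberwithin{equation}{section}

\begin{document}

\title[Partition functions and classification of Toeplitz systems]{Partition functions and the classification \\ of Toeplitz dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weight on a quasi-lattice ordered monoid determines a dynamics on its Toeplitz algebra, and the partition function of this system is the growth series of the monoid. We prove that the partition function is a complete conjugacy invariant, provided that the dynamics is periodic, the Toeplitz algebra is nuclear with simple quotient by the compact operators, and the monoid has a finite generating set closed under complements. Thus, if the Hamiltonians of two such systems have the same eigenvalues and multiplicities, then a single unitary identifies both the Hamiltonians and the algebras of observables. As an application we classify the periodic Toeplitz systems of all finitely generated right-angled Artin monoids: a complete invariant is the list of clique polynomials of the co-connected components of the graph. We also find the range of this invariant. For co-connected graphs with at least two vertices and a fixed period, the conjugacy classes correspond bijectively to the zeta functions of mixing shifts of finite type with positive entropy. Examples show that the classification fails without periodicity, nuclearity or simplicity.
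\end{abstract}

\maketitle

\section*{Introduction}

The equilibrium states of a $C^*$-dynamical system are often its most computable invariant. They recover the entropy of a shift of finite type from the gauge action on a Cuntz--Krieger algebra \cite{EFW}, and the Riemann zeta function from the Bost--Connes system \cite{BC}. Once such a computation has been made, a converse question arises: how much of the system is determined by its thermodynamics? A partition function records only the eigenvalues of a Hamiltonian. It says nothing explicit about the position of the algebra of observables relative to the eigenspaces, so one might expect it to forget a great deal.

We answer this question for a large class of the systems studied by Bruce, Laca, Ramagge and Sims in \cite{BLRS}. These consist of the Toeplitz algebra $C^*_\lambda(P)$ of a quasi-lattice ordered monoid and the dynamics associated to a weight $w$ on $P$. It is shown in \cite{BLRS} that the partition function is the growth series $\sum_p e^{-\beta w(p)}$, and that for finitely generated $P$ its reciprocal is the clique polynomial. Our main result, Theorem~\ref{thm:main}, is that the system contains no further information. Precisely, suppose that $P_1$ and $P_2$ have finite generating sets closed under complements, that their Toeplitz algebras are nuclear with simple quotients by the compact operators, and that the dynamics are periodic. Then \emph{the two systems are conjugate if and only if they have the same partition function}.

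The hypotheses on the monoids hold for the right-angled Artin monoid of any finite graph that has at least two vertices and connected complement. So, for instance, when all generators have weight one, the systems of triangle-free graphs of this kind are classified by the numbers of vertices and edges. We deduce a classification of the periodic systems of all finitely generated right-angled Artin monoids, Theorem~\ref{thm:raam}, and determine which partition functions occur, Theorem~\ref{thm:range}. They turn out to be zeta functions of shifts of finite type, which makes the analogy with \cite{EFW} exact.

The closest earlier work is of two kinds. Eilers, Li and Ruiz \cite{ELR}, building on \cite{CL07,Iv}, classified the Toeplitz algebras of right-angled Artin monoids without their dynamics. For a finite co-connected graph with at least two vertices their invariant is the Euler characteristic, which is the value of the clique polynomial at $1$. Their proof uses the classification of purely infinite algebras and of their extensions, and does not keep track of the dynamics. On the other hand, Evans, Kishimoto and Bratteli \cite{EK,BK} classified certain circle actions on simple $C^*$-algebras whose fixed-point algebras are AF. Their theorem on trace-scaling automorphisms is an essential ingredient here. Our systems are not simple, and their fixed-point algebras come with no approximating finite-dimensional subalgebras, so the work lies in reaching their setting and then returning from it. For Toeplitz algebras of directed graphs, dynamical invariants and reconstruction theorems were obtained in \cite{BLRoS,BT}.

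In Section~\ref{sec:setting} we describe the systems and realise them by an action on a space of subsets of the ambient group. In Section~\ref{sec:comparison} we show that the critical KMS state governs equidecomposability in this space. Section~\ref{sec:core} uses this and the classification of simple nuclear $C^*$-algebras to prove that, modulo the compact operators, the fixed-point algebra is AF, with a dimension group determined by the clique polynomial. In Section~\ref{sec:classification} we classify the quotient systems and lift their conjugacies to Hilbert space. Section~\ref{sec:raam} contains the applications and the counterexamples. We do not classify the non-periodic systems, for which the partition function is not a complete invariant, and we do not know whether the condition on complements is necessary.

\section{Periodic dynamics and the boundary action}\label{sec:setting}

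We use the conventions of \cite{BLRS}. Thus $P$ is a submonoid of a group $G$ with $P\cap P^{-1}=\{e\}$, and $g\le h$ means $g^{-1}h\in P$. Any two elements of $G$ with a common upper bound have a least one, $g\vee h$, and otherwise we write $g\vee h=\infty$. Throughout, $P$ is nontrivial and finitely generated, and $w:P\to[0,\infty)$ is a \emph{weight}, that is, an additive map vanishing only at $e$. The minimal elements of $P\setminus\{e\}$ are called \emph{atoms}. They generate $P$ and belong to every generating set.

Let $\T=C^*_\lambda(P)$ be generated by the isometries $L_p\e_x=\e_{px}$ of $\ell^2(P)$. Define $H\e_x=w(x)\e_x$ and $\alpha_r=\Ad e^{irH}$, so that $\alpha_r(L_p)=e^{irw(p)}L_p$. The partition function and the clique polynomial are
\[
 Z(\beta)=\Tr e^{-\beta H}=\sum_{p\in P}e^{-\beta w(p)},\qquad C(t)=\sum_F(-1)^{|F|}t^{w(\vee F)},
\]
where $F$ ranges over the sets of atoms with a common upper bound, including the empty set. Let $\beta_c$ be the abscissa of convergence of $Z$, and put $t_c=e^{-\beta_c}$. By \cite[Lemma 3.1, Proposition 4.1 and Corollary 4.2]{BLRS}, $\beta_c$ is finite, the projection onto $\CC\e_e$ is $\sum_F(-1)^{|F|}L_{\vee F}L_{\vee F}^*$, and
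\begin{equation}\label{eq:inversion}
 Z(\beta)\,C(e^{-\beta})=1\qquad(\beta>\beta_c).
\end{equation}
In particular $\T$ contains the compact operators $\K$. We write $\Q=\T/\K$. Two systems are \emph{conjugate} if there is an isomorphism of the algebras intertwining the dynamics.

\begin{lem}\label{lem:spatial}
Every conjugacy $(\T_1,\alpha)\to(\T_2,\alpha)$ is implemented by a unitary $U$ with $UH_1U^*=H_2$. In particular, conjugate systems have the same partition function.
\end{lem}
\begin{proof}
Since $\K$ is the smallest nonzero ideal of $\T_i$, the conjugacy is $\Ad U$ for a unitary $U$. The unitaries $Ue^{irH_1}U^*e^{-irH_2}$ commute with $\K$, so $UH_1U^*=H_2+c$ for a scalar $c$. Both Hamiltonians have lowest eigenvalue $0$, so $c=0$.
\end{proof}

When $p\vee q<\infty$, the element $p\bs q=p^{-1}(p\vee q)$ is called a \emph{complement}.

\begin{definition}
We say that $P$ is \emph{finitely complemented} if it has a finite generating set $S$ such that $s\bs s'\in S$ whenever $s,s'\in S$ and $s\vee s'<\infty$. We say that $P$ is \emph{admissible} if, in addition, $\T$ is nuclear and $\Q$ is simple.
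\end{definition}

The following is standard in Garside theory \cite{Deh}. We write $S^k$ for the set of products of $k$ elements of $S$.

\begin{lem}\label{lem:S}
If $P$ is finitely complemented, then it has a finite generating set $S\ni e$ that is closed under existing joins and satisfies $p\bs f\in S^k$ whenever $p\in P$, $f\in S^k$ and $p\vee f<\infty$.
\end{lem}
\begin{proof}
Translation invariance of the order gives
\begin{gather*}
 (pq)\bs r=q\bs(p\bs r),\qquad p\bs(q\vee r)=(p\bs q)\vee(p\bs r),\\
 p\bs(qr)=(p\bs q)\big((q\bs p)\bs r\big),
\end{gather*}
whenever the left-hand sides are defined. By the first identity, a generating set as in the definition is stable under $p\bs{}\cdot{}$ for all $p\in P$. By the second, so is the finite set $S$ of all its joins. By the third, so is each $S^k$.
\end{proof}

From here until the end of Section~\ref{sec:classification}, $P$ is admissible and $\alpha$ is periodic. After rescaling time, $w(P)$ generates the group $\ZZ$, and so contains all large integers. We may also assume that $P$ generates $G$ and that $w$ extends to a homomorphism $G\to\ZZ$. Indeed, we can replace $G$ by the subgroup of $G\times\ZZ$ generated by the graph of $w$, which does not change $(\T,\alpha)$. This group is again quasi-lattice ordered: if $(g,m)$ and $(h,n)$ have a common upper bound, the least one is $(g\vee h,\,m+w(g^{-1}(g\vee h)))$.

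Let $\Omega\subset\{0,1\}^G$ be the locally compact space of nonempty hereditary directed subsets of $G$, on which $G$ acts by left translation. The sets $\Omega_g=\{\omega:g\in\omega\}=g\Omega_e$ are compact and open, and $\Omega_g\cap\Omega_h=\Omega_{g\vee h}$, where $\Omega_\infty=\emptyset$. It is well known \cite{N92,Li,CEL} that $L_p\mapsto u_p1_{\Omega_e}$ identifies $\T$ with the full corner of $C_0(\Omega)\rtimes_rG$ determined by $1_{\Omega_e}$. Since $\T$ is nuclear, the action is amenable \cite{AD}, so we need not distinguish full and reduced crossed products.

Each principal set $\dn g=\{h:h\le g\}$ is isolated, being the only point of $\Omega_g$ outside $\Omega_{gs}$ for all atoms $s$. These points form an open orbit, which corresponds to the ideal $\K$. Let $X$ be its complement and put $X_g=X\cap\Omega_g$. Then
\begin{equation}\label{eq:corner}
 \Q=1_{X_e}\big(C_0(X)\rtimes G\big)1_{X_e},\qquad \alpha_r(fu_g)=e^{irw(g)}fu_g .
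\end{equation}

\begin{lem}\label{lem:boundary}
The following hold.
\begin{enumerate}
\item Every nonempty open subset $U$ of $X_e$ contains $X_p$ for some $p\in P$.
\item Given such $U$ and $m\ge1$, there are $n\ge1$ and pairwise disjoint subsets $X_{p_1},\dots,X_{p_m},X_{q_1},\dots,X_{q_m}$ of $U$ with $w(p_i)=n$ and $w(q_i)=n+1$.
\item We have $0<t_c<1$, and there is a nonatomic Radon measure $\mu$ of full support on $X$ such that $\mu(X_e)=1$ and $\mu(gU)=t_c^{w(g)}\mu(U)$ for all $g\in G$ and all Borel sets $U$.
\item For $g\ne e$, the set $\Fix(g)$ of points of $X$ fixed by $g$ is $\mu$-null.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Simplicity of $\Q$ implies that $G$ acts minimally on $X$. By Zorn's lemma, $\Omega$ has an element that is maximal under inclusion. It lies in $X$ and its translates are maximal, so $U$ contains a maximal $\omega$. For $f\notin\omega$ there is $p\in\omega$ with $p\vee f=\infty$, since otherwise the elements $p\vee f$ would generate a larger member of $\Omega$. Hence the sets $X_p$ with $p\in\omega\cap P$ form a neighbourhood base at $\omega$.

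(2) If $X_e$ were a single point, then $P$, and hence $G$, would fix it, and $\Q=C^*(G)$ would not be simple. So (1) gives $p,q\in P$ with $X_p\cap X_q=\emptyset$. The words of length $k$ in $p$ and $q$ then give $2^k$ disjoint subsets of $X_e$ of the form $X_r$, and these can be translated into $U$ by (1). Multiplying each $r$ on the right, we can give it any sufficiently large weight.

(3) The elements $p$ and $q$ generate a free monoid, so $\beta_c>0$. By \cite[Theorem 3.5 and Proposition 4.5]{BLRS} there is a KMS$_{\beta_c}$ state, and it vanishes on $\K$. Its restriction to $C(X_e)$ is a probability measure that has the required scaling property whenever $U$ and $gU$ lie in $X_e$. So it extends to the required measure on $X=GX_e$. The support is full by (1). Each point of $X_e$ lies in sets $X_r$ with $w(r)$ arbitrarily large, so there are no atoms.

(4) By conjugation, it suffices to consider $\Fix(g)\cap X_e$, which we may assume is nonempty. Each of its points contains all powers of $g$. So $p_k=\bigvee_{|n|\le k}g^n$ exists in $P$, and $\Fix(g)\cap X_e\subset X_{p_k}$. If the increasing sequence $p_k$ were eventually equal to $p$, then $gp=p$, which is impossible. Hence $\mu(X_{p_k})=t_c^{w(p_k)}\to0$.
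\end{proof}

\section{Comparison at the critical temperature}\label{sec:comparison}

Let $G_0=\ker w$, and fix $g_1\in G$ with $w(g_1)=1$. Let $\M$ be the \emph{type semigroup} of the action of $G_0$ on $X$. Its elements are the compact open subsets of $X\times\NN$, modulo equidecomposability with finitely many compact open pieces, which may be moved by $G_0$ and by permutations of $\NN$. Addition is disjoint union, and $x\le y$ means that $x+z=y$ for some $z$. The formula $t[U]=[g_1U]$ defines an automorphism $t$ of $\M$, and $[gU]=t^{w(g)}[U]$ for all $g\in G$. The measure $\mu$ induces an additive function on $\M$ with $\mu(tx)=t_c\,\mu(x)$.

Our aim is to show that $\M$ is controlled by one primitive matrix. Fix $S$ as in Lemma~\ref{lem:S}. Let $\D$ be the collection of nonempty sets in the finite Boolean algebra of subsets of $X_e$ generated by $\{X_s:s\in S\}$.

\begin{lem}\label{lem:cells}
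Every compact open subset of $X_e$ is a finite disjoint union of sets $pD$ with $p\in P\setminus\{e\}$ and $D\in\D$.
\end{lem}
\begin{proof}
We use the greedy normal form. For $\omega\in X_e$, let $h(\omega)$ be the largest element of $\omega\cap S$. It is not $e$, because $\omega$ contains an atom. An element $f\in S$ lies in $\omega$ if and only if $f\le h(\omega)$, so every member of $\D$ is a union of level sets of $h$. Moreover
\[
 \{\omega:h(\omega)=s\}=s\Big(X_e\setminus\bigcup_f X_{s\bs f}\Big),
\]
where $f$ ranges over the elements of $S$ with $f\not\le s$ and $f\vee s<\infty$. So each nonempty level set has the form $sD$ with $D\in\D$.

Put $p_0(\omega)=e$ and $p_{k+1}(\omega)=p_k(\omega)\,h(p_k(\omega)^{-1}\omega)$. By induction, the values of $p_1,\dots,p_k$ partition $X_e$ into finitely many cells of the form $p_kD$ with $D\in\D$.

We claim that $f\in S^k\cap\omega$ implies $f\le p_k(\omega)$. Write $f=sf'$ with $s\in S$ and $f'\in S^{k-1}$, and let $h=h(\omega)$. Since $s\le h$, the element $h\bs f=(s\bs h)\bs f'$ belongs to $S^{k-1}\cap h^{-1}\omega$. By induction it is at most $p_{k-1}(h^{-1}\omega)$, whence $f\le h\,p_{k-1}(h^{-1}\omega)=p_k(\omega)$.

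It follows that $X_f$ is a union of cells of the $k$th partition for every $f\in S^k$. Each compact open subset of $X_e$ is a Boolean combination of finitely many $X_f$ with $f\in P$, so it is a union of cells for large $k$.
\end{proof}

\begin{lem}\label{lem:matrix}
There are a primitive nonnegative integer matrix $M$ and a finite family $(x_v)$ of nonzero elements of $\M$, including $[X_e]$, such that
\begin{equation}\label{eq:matrix}
 x_v=t\sum_{v'}M_{vv'}\,x_{v'}.
\end{equation}
For every large $k$, a given element of $\M$ can be written as $t^k\sum_v a_vx_v$ with $a_v\in\NN$.
\end{lem}
\begin{proof}
Let $D\in\D$. By Lemma~\ref{lem:boundary}(2), we can find inside $D$ pairwise disjoint sets $p_{D'}D'$ and $q_{D'}D'$, one pair for each $D'\in\D$, with $w(q_{D'})=w(p_{D'})+1\ge2$. Applying Lemma~\ref{lem:cells} to the rest of $D$ gives a relation
\[
 [D]=\sum_i t^{n_i}[D_i],\qquad n_i\ge1,
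\]
in which every member of $\D$ occurs with two consecutive exponents.

Start with the vertex set $\D$ and, for each term of each relation, insert a directed path of length $n_i$ from $D$ to $D_i$ with new intermediate vertices. Put $x_D=[D]$, and put $x_v=t^j[D_i]$ if $v$ is the intermediate vertex $j$ steps before $D_i$. The adjacency matrix $M$ of this graph satisfies \eqref{eq:matrix}. The graph is strongly connected and has closed paths of consecutive lengths, so $M$ is primitive.

Every compact open subset of $X$ is a finite disjoint union of translates of compact open subsets of $X_e$. So, by Lemma~\ref{lem:cells}, every element of $\M$ is a sum of terms $t^j[D]$ with $j\in\ZZ$. Using \eqref{eq:matrix}, we can raise all the exponents to any large common value.
\end{proof}

\begin{prop}\label{prop:comparison}
If $x,y\in\M$ and $\mu(x)<\mu(y)$, then $x\le y$. Consequently $G_0$ acts minimally on $X$, and every $G_0$-invariant Radon measure on $X$ is a multiple of $\mu$.
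\end{prop}
\begin{proof}
By \eqref{eq:matrix}, the strictly positive column vector $m=(\mu(x_v))_v$ satisfies $Mm=t_c^{-1}m$. By the Perron--Frobenius theorem, $t_c^{-1}$ is the spectral radius of $M$, and $t_c^{\,j}M^j\to m\ell$ for a strictly positive row vector $\ell$.

Write $x=t^k\sum a_vx_v$ and $y=t^k\sum b_vx_v$ with the same $k$. Replacing $k$ by $k+j$ replaces the row vectors $a$ and $b$ by $aM^j$ and $bM^j$. Since $(b-a)m>0$, the vector $(b-a)M^j$ is positive for large $j$. Hence $x\le y$.

In particular, if $U$ and $V$ are compact open and $U\ne\emptyset$, then $[V]\le n[U]$ for some $n$, which gives minimality. If $\nu$ is an invariant Radon measure, then $n\mu(U)<n'\mu(V)$ implies $n\nu(U)\le n'\nu(V)$ for all $n,n'\in\NN$. So $\nu$ is proportional to $\mu$.
\end{proof}

\begin{remark}
These systems therefore have no KMS$_\beta$ states with $\beta<\beta_c$. By \cite[Proposition 4.5]{BLRS} such a state would vanish on $\K$, and so would give a $G_0$-invariant measure assigning mass $e^{-\beta w(p)}$ to $X_p$.
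\end{remark}

\section{The fixed-point algebra}\label{sec:core}

Put
\[
 B=C_0(X)\rtimes G_0,\qquad \theta=\Ad u_{g_1}\in\operatorname{Aut}B,\qquad A=1_{X_e}B1_{X_e}.
\]
Then $C_0(X)\rtimes G=B\rtimes_\theta\ZZ$. In the picture \eqref{eq:corner}, $\alpha$ is the restriction of the dual action, and $A$ is the fixed-point algebra of $\Q$. Let $E:B\to C_0(X)$ be the canonical expectation and let $\tau=\mu\circ E$. This is a densely defined trace on $B$, and $\tau\circ\theta=t_c\,\tau$.

\begin{prop}\label{prop:simple}
The algebra $B$ is simple, separable and nuclear, and satisfies the UCT. The restriction of $\tau$ is the only tracial state on $A$.
\end{prop}
\begin{proof}
The action of $G_0$ is amenable, which gives nuclearity and, by \cite{Tu}, the UCT. It is minimal by Proposition~\ref{prop:comparison} and topologically free by Lemma~\ref{lem:boundary}(3),(4). So $B$ is simple \cite{AS}.

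A tracial state $\sigma$ on $A$ extends to a densely defined trace on $B$, so it agrees with $\mu$ on $C(X_e)$ by Proposition~\ref{prop:comparison}. Let $g\in G_0\setminus\{e\}$ and let $U\subset X_e\cap X_g$ be compact open. Partition $U$ into a clopen set $U_0\supset U\cap\Fix(g)$ of arbitrarily small measure and finitely many clopen sets disjoint from their $g$-translates. The latter contribute nothing to $\sigma(1_Uu_g)$, and $|\sigma(1_{U_0}u_g)|\le\mu(U_0)^{1/2}$. So $\sigma(1_Uu_g)=0$, and $\sigma=\tau$.
\end{proof}

The clique polynomial enters through $K$-theory. Let
\[
 R=\ZZ[t,t^{-1}]/(C(t)).
\]

\begin{prop}\label{prop:K}
We have $K_1(B)=0$, and there is an isomorphism $K_0(B)\cong R$ taking $[1_{X_g}]$ to $t^{w(g)}$. Under this isomorphism $\theta_*$ is multiplication by $t$, and $\tau_*$ is evaluation at $t_c$.
\end{prop}
\begin{proof}
We use the following case of \cite[Corollary 3.14]{CEL}. Suppose that a countable group $\Gamma$ acts on a second countable totally disconnected space $\Omega$, and freely permutes a family $\{V_i\}_{i\in I}$ of nonempty compact open sets. Suppose that the family generates the compact open sets, is closed under nonempty intersections, and has no member that is a finite union of other members. If $\Gamma$ satisfies the Baum--Connes conjecture with coefficients in $c_0(I)$ and in $C_0(\Omega)$, then $K_1(C_0(\Omega)\rtimes_r\Gamma)=0$, and $K_0$ is free abelian on the classes $[1_{V_i}]$ with $i\in\Gamma\bs I$.

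We apply this to $G_0$ and $\{\Omega_g\}_{g\in G}$. The point $\dn g$ lies in $\Omega_g$ and in no smaller member of the family, so $\Omega_g$ is not a union of other members. Both actions of $G_0$ are amenable, so the Baum--Connes hypothesis holds by \cite{Tu,CEO}. Thus $K_*(C_0(\Omega)\rtimes G_0)=\ZZ[t,t^{-1}]\oplus0$, with $[1_{\Omega_g}]=t^{w(g)}$.

The ideal $c_0(G)\rtimes G_0$ coming from the principal sets is a direct sum, indexed by $\ZZ$, of elementary algebras. By inclusion--exclusion, its minimal projection
\[
 1_{\{\dn g\}}=\sum_F(-1)^{|F|}\,1_{\Omega_{g(\vee F)}}
\]
has class $t^{w(g)}C(t)$ in $K_0(C_0(\Omega)\rtimes G_0)$. Multiplication by $C$ is injective, so the six-term exact sequence gives $K_*(B)=R\oplus0$. The last two assertions hold on the generators $[1_{X_g}]$.
\end{proof}

\begin{cor}\label{cor:perron}
The number $t_c$ is a simple root of $C$, and all other roots have strictly larger modulus.
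\end{cor}
\begin{proof}
We have $C(t_c)=0$, since $\tau_*$ is defined on $R$. The relations \eqref{eq:matrix} hold in $R$, so $\det(1-tM)$ annihilates $[1_{X_e}]=1$. Hence $C$ divides $\det(1-tM)$, and $M$ is primitive with spectral radius $t_c^{-1}$.
\end{proof}

To identify $A$ we must show that it absorbs the Jiang--Su algebra $\Z$. The argument adapts the tower method for actions of amenable groups; see \cite{Kerr}.

\begin{prop}\label{prop:Z}
We have $A\cong A\otimes\Z$.
\end{prop}
\begin{proof}
By \cite[Theorem 4.1]{HO}, it suffices to prove the following. Given $n\geq 1$, $\epsilon>0$, a finite subset of $A$ and a nonzero $a\in A_+$, there is a completely positive contractive order zero map $\psi:M_n\to A$ such that $1-\psi(1)$ is Cuntz subequivalent to $a$, and such that $\psi(x)$ commutes to within $\epsilon\|x\|$ with the finite set.

Write $Y=X_e$. We may take the finite set to consist of the elements $v_g=1_Yu_g1_Y$ for $g$ in a finite symmetric set $\Sigma\subset G_0$ containing $e$, and the functions $1_U$ for $U$ in a clopen partition $\mathcal P$ of $Y$. We may assume that each $Y\cap gY$ with $g\in\Sigma$ is a union of members of $\mathcal P$.

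There is a nonempty clopen $V\subset Y$ with $1_V\precsim a$. To see this, approximate $a$ by a finite sum $\sum f_gu_g$. By topological freeness, choose $V$ on which $f_e$ is close to $\|E(a)\|$ and which is disjoint from $gV$ for the other $g$ in the sum. Then $1_Va1_V$ is invertible in $1_VA1_V$. Fix an integer $L>1/\epsilon$, and $\delta>0$ with $(2+|\Sigma|^L)\delta<\mu(V)$.

We first construct towers. These consist of finite sets $F_1,\dots,F_m\subset G_0$ containing $e$, and sets $W_1,\dots,W_m\subset Y$, such that the \emph{levels} $hW_k$ $(h\in F_k)$ are pairwise disjoint and each lies in a member of $\mathcal P$. Call the level $hW_k$ \emph{interior} if, for each $g\in\Sigma$, either $gh\in F_k$ or $ghW_k\cap Y=\emptyset$. We require the interior levels to have total measure greater than $1-\delta$.

The orbit relation of $G_0$ on $(Y,\mu)$ is amenable, hence hyperfinite \cite{CFW}. So it has a Borel subrelation with finite classes such that the class of $y$ contains $\Sigma y\cap Y$ for all $y$ outside a set of measure less than $\delta$. Discard the null set of points with nontrivial stabiliser. Partition a Borel transversal according to the set of $h\in G_0$ for which $hy$ is in the class of $y$, and according to the members of $\mathcal P$ containing these points $hy$. Keeping finitely many pieces gives towers with Borel bases. Now replace each base by a large compact subset, and then by a small compact open neighbourhood of that subset. All the requirements persist, so we may assume that the $W_k$ are compact, open and nonempty.

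Choose compact open sets $W_k'$ with $(1-\delta)\mu(W_k)<n\mu(W'_k)<\mu(W_k)$. By Proposition~\ref{prop:comparison}, $W_k$ contains $n$ disjoint sets equidecomposable with $W_k'$. These give a homomorphism $\phi_k:M_n\to1_{W_k}A1_{W_k}$ such that $\phi_k(1)$ is the indicator function of their union.

Join $h$ to $gh$ whenever $g\in\Sigma$ and $h,gh\in F_k$. Let $d_k(h)\in[0,\infty]$ be the distance in this graph from $h$ to the indices of the non-interior levels, and put $f_k(h)=\min\{1,d_k(h)/L\}$. Define
\[
 \psi(x)=\sum_k\sum_{h\in F_k}f_k(h)\,u_h\phi_k(x)u_h^*.
\]
This is a contractive order zero map, and its range commutes with $1_U$ for $U\in\mathcal P$. Since $f_k$ vanishes at non-interior levels, for $g\in\Sigma$ we have
\[
 v_g\psi(x)-\psi(x)v_g=\sum_k\ \sum_{h\in F_k\cap g^{-1}F_k}\big(f_k(h)-f_k(gh)\big)\,u_{gh}\phi_k(x)u_h^*.
\]
The summands have orthogonal ranges and orthogonal supports, so the norm is at most $\|x\|/L$.

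Finally, the levels with $f_k(h)<1$ have total measure at most $|\Sigma|^L\delta$. So $1-\psi(1)\le1_W$ for a clopen set $W$ with $\mu(W)\le(2+|\Sigma|^L)\delta<\mu(V)$. By Proposition~\ref{prop:comparison}, $1_W\precsim1_V\precsim a$.
\end{proof}

\begin{thm}\label{thm:AF}
The algebras $A$ and $B$ are simple AF algebras, and $B$ is stable. Their dimension group is $R$, with positive cone $\{0\}\cup\{f:f(t_c)>0\}$.
\end{thm}
\begin{proof}
The group $R$ is torsion-free because $C(0)=1$, and evaluation at $t_c$ has dense range in $\RR$. With the stated cone, $R$ is therefore a simple dimension group with a unique state. By \cite{EHS} it is the dimension group of an infinite-dimensional simple unital AF algebra $A'$ with $[1]=1$, and $A'$ has a unique trace.

Unital simple separable nuclear $\Z$-stable $C^*$-algebras satisfying the UCT are classified by their $K$-groups, the class of the unit, the trace simplex and its pairing with $K_0$; see \cite[Theorem A]{CGSTW} and \cite{EGLN,TWW,CETWW}. Propositions~\ref{prop:simple}, \ref{prop:K} and~\ref{prop:Z} thus give $A\cong A'$. Since $B$ is stably isomorphic to $A$, it is AF. Its dimension range is hereditary and contains $t^{-k}$ for all $k$. As $t_c^{-k}\to\infty$, the dimension range is the whole positive cone, so $B$ is stable.
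\end{proof}

\section{Classification by the partition function}\label{sec:classification}

Let $P_1$ and $P_2$ be admissible monoids with weights normalised as in Section~\ref{sec:setting}. We distinguish the associated objects by subscripts. We first treat the quotients.

\begin{prop}\label{prop:quotient}
If $C_1=C_2$, then there is a conjugacy $(\Q_1,\alpha)\to(\Q_2,\alpha)$ whose restriction $A_1\to A_2$ induces the identity map of $R$.
\end{prop}
\begin{proof}
We use the following theorem of Bratteli, Evans and Kishimoto. Let $B$ be a simple stable AF algebra with a unique densely defined lower semicontinuous trace up to scalars. Let $\theta$ and $\theta'$ be automorphisms that agree on $K_0(B)$ and scale the trace by a factor less than $1$. Then $\gamma\theta\gamma^{-1}=\Ad u\circ\theta'$ for an approximately inner automorphism $\gamma$ and a unitary $u\in B+\CC1$. Indeed, $\theta$ and $\theta'$ have the Rohlin property by \cite[Theorem 1.2]{BK}, and the intertwining argument of \cite[Theorem 4.1]{EK} then constructs $\gamma$ as a limit of inner automorphisms.

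The number $t_c$ is the smallest positive root of $C_1=C_2$. So Theorem~\ref{thm:AF} and Elliott's classification of AF algebras give an isomorphism $\sigma:B_1\to B_2$ inducing the identity of $R$. By the theorem just quoted and Proposition~\ref{prop:K}, we may arrange also that $\sigma\theta_1\sigma^{-1}=\Ad u\circ\theta_2$. Then $\sigma$ extends to an isomorphism $B_1\rtimes\ZZ\to B_2\rtimes\ZZ$ that intertwines the dual actions.

The projections $\sigma(1_{A_1})$ and $1_{A_2}$ both have class $1\in R$, so they are equivalent via a partial isometry in $B_2$. This partial isometry is fixed by the dual action, and conjugating by it identifies the two corners \eqref{eq:corner}.
\end{proof}

Say that $x\in\Q$ has \emph{degree} $k$ if $\alpha_r(x)=e^{ikr}x$. Since $\mu(g_1X_e)<\mu(X_e)$, Proposition~\ref{prop:comparison} gives $b\in B$ with $b^*b=1_{g_1X_e}$ and $bb^*\le1_{X_e}$. Then $T=bu_{g_1}$ is an isometry of degree one in $\Q$. If $x$ has degree $k\geq0$, then $x=(xT^{*k})T^k$. So $A$ and $T$ generate $\Q$.

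We now lift the conjugacy to the Toeplitz algebras. Voiculescu's absorption theorem is of no direct use, because the unitary we seek must preserve each of the finite-dimensional eigenspaces of the Hamiltonian. Instead we solve a cohomological equation by the Rohlin tower method of \cite{HeO}, with towers supplied by the energy modulo $m$.

\begin{prop}\label{prop:lift}
If $C_1=C_2$, then there is a unitary $U:\ell^2(P_1)\to\ell^2(P_2)$ such that $UH_1U^*=H_2$ and $U\T_1U^*=\T_2$.
\end{prop}
\begin{proof}
By \eqref{eq:inversion}, $H_1$ and $H_2$ have the same multiplicities $d_n$. So we may identify both Hilbert spaces with $\HH=\bigoplus_{n\ge0}\HH_n$, where $\dim\HH_n=d_n$ and both Hamiltonians act on $\HH_n$ as $n$. Identify $\Q_1$ and $\Q_2$ with one algebra $\Q$ by Proposition~\ref{prop:quotient}. We obtain unital embeddings $\rho_i:\Q\to\B(\HH)/\K$ such that $\T_i$ is the preimage of $\rho_i(\Q)$.

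By averaging, if $x$ has degree $k$ then $\rho_i(x)$ has a lift that maps each $\HH_n$ into $\HH_{n+k}$. In particular $\rho_i(A)$ lies in
\[
 \N=\prod_n\B(\HH_n)\Big/\bigoplus_n\B(\HH_n)\ \subset\ \B(\HH)/\K .
\]
Unitaries in $\N$ lift to block diagonal unitaries. So it suffices to show that $\rho_1$ and $\rho_2$ are conjugate by a unitary in $\N$.

\emph{Step 1: the restrictions to $A$.} Lifting projections and taking ranks gives, for $i=1,2$, a homomorphism $R=K_0(A)\to\prod\ZZ/\bigoplus\ZZ$. If $p\in P_i$ has weight $k$, then $L_pL_p^*$ has rank $d_{n-k}$ on $\HH_n$. So both homomorphisms send $t^k$ to $(d_{n-k})_n$ for all large $k$. These powers generate the group $R$, since $t^j=t^j(1-C)^l$ in $R$ and $1-C\in t\ZZ[t]$. Hence the two homomorphisms are equal.

Write $A$ as the closure of an increasing union of unital finite-dimensional subalgebras $A^{(k)}$. The restrictions of $\rho_1$ and $\rho_2$ to $A^{(k)}$ lift to representations on $\HH_n$, which for large $n$ are unital and have equal multiplicities. So these restrictions are conjugate by the class of a sequence of unitaries $(U_{k,n})_n$. If $k(n)\to\infty$ slowly enough, the class of $(U_{k(n),n})_n$ conjugates $\rho_1$ to $\rho_2$ on all of $A$. We may thus assume that $\rho_1$ and $\rho_2$ have the same restriction $\rho$ to $A$.

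Let $\N'=\N\cap\rho(A)'$. Every unitary in $\N'$ has the form $e^{ih}$ with $h=h^*\in\N'$ and $\|h\|\le\pi$. Indeed, fix $k$. Averaging over the unitary group of the lifted copy of $A^{(k)}$ and taking polar parts, we obtain a unitary lift whose blocks commute with that copy for large $n$. These blocks have logarithms of norm at most $\pi$ in the same finite-dimensional commutants. Letting $k=k(n)$ grow slowly gives $h$.

\emph{Step 2: reduction to an equation in $\N'$.} Let $T_i=\rho_i(T)$. These isometries have the same range projection $\rho(TT^*)$, and $T_i\rho(a)=\rho(TaT^*)T_i$ for $a\in A$. Hence $u=T_1^*T_2$ is a unitary in $\N'$, and $T_2=T_1u$. Likewise $\Lambda(x)=T_1^*xT_1$ defines a unital endomorphism of $\N'$ with $xT_1=T_1\Lambda(x)$.

This endomorphism is invertible. Since $A$ is simple, there are $a_j\in A$ with $\sum_ja_jTT^*a_j^*=1$. The elements $b_j=\rho(a_j)T_1$ satisfy $\sum b_jb_j^*=1$, $b_j^*\rho(A)b_l\subset\rho(A)$ and $T_1^*b_j\in\rho(A)$. It follows that $y\mapsto\sum_jb_jyb_j^*$ maps $\N'$ into itself and is inverse to $\Lambda$.

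It remains to find a unitary $V\in\N'$ with $VT_1=T_2V$. For $V\in\N'$ we have
\begin{equation}\label{eq:cocycle}
 \|VT_1-T_2V\|=\|u^*\Lambda(V)-V\|.
\end{equation}

\emph{Step 3: approximate solutions.} Fix $m\ge2$. Let $e_j\in\N$ be the class of the projection onto the sum of the $\HH_n$ with $n\equiv-j\pmod m$. These projections are central in $\N$, and $\Lambda(e_j)=e_{j+1}$. Define unitaries by $u_0=1$ and $u_{j+1}=u^*\Lambda(u_j)$. By Step 1, we can write $\Lambda^{-m}(u_m^*)=e^{ih}$ with $h=h^*\in\N'$ and $\|h\|\le\pi$. Put
\[
 V_m=\sum_{j=1}^{m}e_j\,u_j\,\Lambda^j(e^{ijh/m}).
\]
The term with $j=m$ is $e_0$, which is also the value of the summand at $j=0$. Therefore
\[
 u^*\Lambda(V_m)=\sum_{j=1}^{m}e_j\,u_j\,\Lambda^j(e^{i(j-1)h/m}).
\]
So $V_m$ is a unitary in $\N'$ with $e_0V_m=e_0$, and \eqref{eq:cocycle} gives $\|V_mT_1-T_2V_m\|\le\pi/m$.

\emph{Step 4: patching.} Lift $V_m$ to unitaries $V_{m,n}$ on $\HH_n$ with $V_{m,n}=1$ whenever $m$ divides $n$. Lift $T_i$ to maps $T_{i,n}:\HH_n\to\HH_{n+1}$, and lift a dense sequence in $\rho(A)$ to sequences $(a_{l,n})_n$. Choose $n_2<n_3<\cdots$ such that $m!$ divides $n_m$ and
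\[
 \|V_{m,n+1}T_{1,n}-T_{2,n}V_{m,n}\|<4/m,\qquad \|[V_{m,n},a_{l,n}]\|<1/m
\]
for all $n\ge n_m$ and $l\le m$. Define a block diagonal unitary by taking $V_{m,n}$ on $\HH_n$ when $n_m\le n\le n_{m+1}$, and $1$ when $n<n_2$. At each $n_m$ the two prescriptions both give $1$. So the class $V$ of this unitary lies in $\N'$ and satisfies $VT_1=T_2V$. Since $A$ and $T$ generate $\Q$, we conclude that $\Ad V\circ\rho_1=\rho_2$.
\end{proof}

We can now state the main theorem, without any normalisation of the weights.

\begin{thm}\label{thm:main}
Let $P_1$ and $P_2$ be finitely complemented quasi-lattice ordered monoids such that each $C^*_\lambda(P_i)$ is nuclear and each $C^*_\lambda(P_i)/\K$ is simple. Let $w_1$ and $w_2$ be weights that give periodic dynamics. The following are equivalent.
\begin{enumerate}
\item The partition functions are equal.
\item The clique polynomials are equal.
\item The systems $(C^*_\lambda(P_1),\alpha)$ and $(C^*_\lambda(P_2),\alpha)$ are conjugate.
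\item The quotient systems $(C^*_\lambda(P_1)/\K,\alpha)$ and $(C^*_\lambda(P_2)/\K,\alpha)$ are conjugate.
\end{enumerate}
\end{thm}
\begin{proof}
Conditions (1) and (2) are equivalent by \eqref{eq:inversion}. Each of the four conditions implies that $w_1(P_1)$ and $w_2(P_2)$ generate the same subgroup of $\RR$: this subgroup is generated by the spectrum of the Hamiltonian, and it also determines and is determined by the least period of $\alpha$ on either algebra. So we may normalise both weights by the same rescaling of time.

Now (2)$\implies$(3) is Proposition~\ref{prop:lift}, and (3)$\implies$(4) follows from Lemma~\ref{lem:spatial}.

Assume (4). On $K_0(A_i)$, multiplication by $t$ is induced by $a\mapsto TaT^*$ for any isometry $T$ of degree one, because $Tu_{g_1}^*$ is a partial isometry in $B_i$. So a conjugacy induces an isomorphism of $\ZZ[t]$-modules $K_0(A_1)\to K_0(A_2)$. By Proposition~\ref{prop:K}, the annihilator of $K_0(A_i)$ is $C_i\ZZ[t]$. Since $C_i(0)=1$, we obtain $C_1=C_2$.
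\end{proof}

\section{Right-angled Artin monoids and zeta functions}\label{sec:raam}

Let $\Gamma$ be a finite simple graph. The right-angled Artin monoid $A_\Gamma^+$ is generated by the vertices, subject to the relations that adjacent vertices commute. It is quasi-lattice ordered \cite{CL02}, and it is finitely complemented because the vertices together with $e$ are closed under complements. Up to rescaling time, its periodic dynamics are given by assigning positive integer weights to the vertices. The clique polynomial is then the sum of $(-1)^{|F|}t^{w(F)}$ over the complete subgraphs $F$, where $w(F)$ is the total weight of $F$.

We call $\Gamma$ \emph{co-connected} if its complement is connected. The components of the complement determine the \emph{co-connected components} $\Gamma_1,\dots,\Gamma_m$ of $\Gamma$, and
\begin{equation}\label{eq:tensor}
 \T_\Gamma=\T_{\Gamma_1}\otimes\cdots\otimes\T_{\Gamma_m}
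\end{equation}
with the product dynamics. If $\Gamma_j$ is a single vertex, then $\T_{\Gamma_j}$ is the classical Toeplitz algebra. Otherwise $\T_{\Gamma_j}/\K$ is simple and nuclear, by \cite{CL07}; see \cite[Section 2.2]{ELR}. So in that case $A^+_{\Gamma_j}$ is admissible.

\begin{thm}\label{thm:raam}
The Toeplitz systems of two finite graphs with positive integer weights are conjugate if and only if the clique polynomials of their co-connected components agree up to reordering.
\end{thm}
\begin{proof}
A single vertex of weight $a$ has clique polynomial $1-t^a$, whereas the polynomial of any larger co-connected graph has a root in $(0,1)$. So sufficiency follows from \eqref{eq:tensor} and Theorem~\ref{thm:main}.

For necessity, let $J_j\subset\T_\Gamma$ be the ideal generated by the compact operators of the $j$th factor. The primitive ideal space of $\T_\Gamma$ is the product of those of the factors \cite[Section 2.3]{ELR}. The nonzero primitive ideals of $\T_{\Gamma_j}$ are maximal, and they form a single $\alpha$-orbit with intersection $\K$. Hence $J_1,\dots,J_m$ are exactly the intersections of the $\alpha$-orbits of minimal nonzero primitive ideals of $\T_\Gamma$. A conjugacy therefore matches up these ideals, and also the subquotients
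\[
 \Big(\bigcap_{l\ne j}J_l\Big)\Big/\K\ \cong\ (\T_{\Gamma_j}/\K)\otimes\K\Big(\bigotimes_{l\neq j}\ell^2(A^+_{\Gamma_l})\Big).
\]
View the dynamics as an action of $\TT=\RR/2\pi\ZZ$. The $j$th subquotient is equivariantly Morita equivalent to $\T_{\Gamma_j}/\K$, and we claim that
\[
 K_0^{\TT}(\T_{\Gamma_j}/\K)\cong\ZZ[t,t^{-1}]/(C_{\Gamma_j})
\]
as a module over the representation ring of $\TT$. Suppose first that the weights of $\Gamma_j$ have greatest common divisor $1$. For a single vertex the claim is clear. Otherwise it follows from \eqref{eq:corner} and Proposition~\ref{prop:K} by the Green--Julg theorem and Takai duality. If the greatest common divisor is $d$, the action factors through $z\mapsto z^d$, and both sides are obtained from the previous case by extending scalars from $\ZZ[t^d,t^{-d}]$. Taking annihilators recovers $C_{\Gamma_j}$.
\end{proof}

For example, give every vertex weight one. All trees with $n$ vertices other than the star are co-connected and have clique polynomial $1-nt+(n-1)t^2$. So they all give conjugate systems.

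We next determine the range of the invariant. By rescaling time it is enough to consider weights with greatest common divisor $1$. Every $C\in1+t\ZZ[t]$ has a unique formal expansion $C(t)=\prod_{n\ge1}(1-t^n)^{a_n}$ with $a_n\in\ZZ$.

\begin{thm}\label{thm:range}
For $C\in1+t\ZZ[t]$, the following are equivalent.
\begin{enumerate}
\item $C$ is the clique polynomial of a co-connected graph with at least two vertices, whose weights are positive integers with greatest common divisor $1$.
\item Every $a_n$ is nonnegative, and $C$ has a simple root in $(0,1)$ that is strictly smaller in modulus than all its other roots.
\item $C(t)=\det(1-tM)$ for a primitive nonnegative integer matrix $M$ with spectral radius greater than $1$.
\end{enumerate}
Thus the partition function gives a bijection from the conjugacy classes of the systems in \textup{(1)} onto the zeta functions of mixing shifts of finite type with positive entropy.
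\end{thm}
\begin{proof}
Assume (1). The condition on the roots is Corollary~\ref{cor:perron}. The monoid algebra $\mathbb Q[A_\Gamma^+]$ is the enveloping algebra of the graded Lie algebra with the same generators and commutation relations; see \cite{DK}. By \eqref{eq:inversion} and the Poincar\'e--Birkhoff--Witt theorem, $a_n$ is the dimension of its homogeneous part of degree $n$. This gives (2).

Kim, Ormes and Roush \cite{KOR} proved that a list of nonzero complex numbers $\lambda_i$ is the nonzero spectrum of a primitive integer matrix if and only if three conditions hold: $\prod(1-\lambda_it)$ has integer coefficients; one $\lambda_i$ is positive and strictly exceeds the others in modulus; and the net traces $\sum_{d\mid n}\mu_{\textup{M\"ob}}(n/d)\sum_i\lambda_i^d$ are nonnegative. For the reciprocals of the roots of $C$, the $n$th net trace is $na_n$. So (2) implies (3).

Assume (3). We use the construction of Cartier and Foata \cite{CF}; see also \cite{Mc}. Let the vertices of $\Gamma$ be the simple cycles of the directed multigraph of $M$, weighted by length, and join two cycles when they have no vertex in common. Expanding the determinant shows that $C_\Gamma(t)=\det(1-tM)$. The multigraph is strongly connected, so every edge lies on a simple cycle, and any two cycles are linked by a chain of intersecting ones. Hence $\Gamma$ is co-connected. Primitivity gives the condition on the weights, and there are at least two cycles because the spectral radius exceeds $1$. This gives (1).

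The zeta function of the shift defined by $M$ is $\det(1-tM)^{-1}$, so the last assertion follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:free}
There are many admissible monoids besides the right-angled ones. Let $P$ be the free product of two nontrivial finitely complemented monoids, each quasi-lattice ordered in an amenable group and carrying a weight. Then $P$ is quasi-lattice ordered \cite{LR} and finitely complemented, and $\T$ is nuclear \cite{HNSY}.

To see that $\Q$ is simple, let $\omega\in X_p$ with $p\in P$, and let $F\subset P$ be a finite set disjoint from $\omega$. Choose $p'\in\omega$ above $p$ and of larger weight than every element of $F$. Let $z$ be an atom of the factor that does not contain the last letter of $p'$. Then $p'z\vee f=\infty$ for all $f\in F$, so $X_{p'z}\subset X_p\setminus\bigcup_{f\in F}X_f$. This is the conclusion of Lemma~\ref{lem:boundary}(1), and it implies that the action on $X$ is minimal. Since $X_e$ has more than one point, the rest of that lemma follows as before. So the action is topologically free and $\Q$ is simple \cite{AS}.

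For instance, $\langle a,b\mid a^2=b^2\rangle^+*\NN$ and $\NN^2*\NN$, with all generators of weight one, both have clique polynomial $1-3t+t^2$. Their systems are therefore conjugate.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} fails if simplicity, periodicity or nuclearity is dropped.

\emph{Simplicity.} Let $\Gamma_1$ be the path and $\Gamma_2$ the star on four vertices, with all weights one. Both have clique polynomial $1-4t+3t^2$. But $\T_{\Gamma_1}/\K$ is simple and $\T_{\Gamma_2}/\K$ is not, so $\T_{\Gamma_1}\not\cong\T_{\Gamma_2}$.

\emph{Periodicity.} Add to each of these two graphs an isolated vertex of the same irrational weight. The resulting monoids are admissible and have equal partition functions. By Lemma~\ref{lem:spatial}, a conjugacy would be implemented by a unitary that preserves the span of the eigenvectors with integer eigenvalues, which is $\ell^2(A^+_{\Gamma_i})$. It would also preserve the fixed-point algebra of $\alpha_{2\pi}$. This algebra is the closed span of those $L_pL_q^*$ in which $p$ and $q$ contain the new vertex equally often, and its restriction to $\ell^2(A^+_{\Gamma_i})$ is $\T_{\Gamma_i}$. So we would again have $\T_{\Gamma_1}\cong\T_{\Gamma_2}$.

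\emph{Nuclearity.} Let $P=B_3^+*\NN$, where $B_3^+$ is the braid monoid on three strands and all generators have weight one. It is finitely complemented. Since $B_3*\ZZ$ is exact, \eqref{eq:corner} holds with the reduced crossed product, and the argument of Remark~\ref{rem:free} shows that $\Q$ is simple. The nonamenable group $B_3$ fixes the point of $\Omega$ generated by $B_3^+$, so $\T$ is not nuclear. Yet $P$ has the same clique polynomial, $1-3t+t^3$, as the admissible monoid $(\NN\times\mathbb F_2^+)*\NN$ in which one generator of $\mathbb F_2^+$ has weight two and all other generators have weight one.
\end{remark}

\end{document}
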